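\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Daykin--Frankl Conjecture by Breaking Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Williams recently confirmed the 1983 conjecture of Daykin and Frankl that every convex set $P\subseteq Q_n$ has width at least $|P|\binom{n}{\lfloor n/2\rfloor}2^{-n}$. We give a simpler proof. Starting from an increasing function that vanishes exactly on $P$, we break its ties one direction at a time and take a level set.
\end{abstract}

\section{Introduction}

Let $Q_n=\{0,1\}^n$, ordered coordinatewise. A set $P\subseteq Q_n$ is called:
\begin{itemize}
    \item a \emph{downset} if $x\le y$ and $y\in P$ imply $x\in P$,
    \item \emph{convex} if $x\le y\le z$ and $x,z\in P$ imply $y\in P$,
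    \item an \emph{antichain} if it contains no pair $x<y$.
\end{itemize}
The size of a largest antichain in $P$ is its \emph{width} $w(P)$. Sperner's theorem \cite{Spe} states that $w(Q_n)=\binom{n}{\lfloor n/2\rfloor}$. The conjecture of Daykin and Frankl \cite{DFr} is that every convex $P\subseteq Q_n$ satisfies
$$w(P)\ge w(Q_n)|P|2^{-n}.$$
Duffus, Howard and Leader \cite{DHL} settled the case of initial segments of the binary order. The general case is due to Williams \cite{Wil}, who credits the argument to ChatGPT. That proof carries an auxiliary factor $Q_k$ through an induction. Each step cuts two antichains into four pieces, redistributes their elements, and checks case by case that two antichains result.

The purpose of this note is to do without both the auxiliary induction and the case analysis. We work with integer-valued functions on a single cube, where each step amounts to taking the minimum and maximum of two numbers.

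\section{Outline of the Proof}

We identify $Q_n\times Q_k$ with $Q_{n+k}$ and state the result in the full form given in \cite{Wil}.

\begin{theorem}\label{main}
For all integers $n,k\ge 0$ and every convex $P\subseteq Q_n$,
$$w(P\times Q_k)\ge w(Q_{n+k})|P|2^{-n}.$$
\end{theorem}

An \emph{edge in direction $i$} is a pair $x<y$ in $Q_n$ differing only in coordinate $i$. A function $f\colon Q_n\to\mathbb Z$ is \emph{increasing} if $f(x)\le f(y)$ on every edge $x<y$, and a \emph{tie} of $f$ is an edge with $f(x)=f(y)$. If $f$ is increasing and has no ties, then each level set $f^{-1}(m)$ is an antichain, since any two comparable points are joined by an upward path of edges.

The key lemma removes the ties in one direction.

\begin{lemma}\label{key}
Let $f\colon Q_n\to\mathbb Z$ be increasing and let $1\le i\le n$. There are increasing functions $f_0,f_1\colon Q_n\to\mathbb Z$, both lying between $f$ and $f+1$, such that:
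\begin{itemize}
    \item[(a)] $|f_0^{-1}(m)|+|f_1^{-1}(m)|=|f^{-1}(m)|+|f^{-1}(m-1)|$ for every integer $m$,
    \item[(b)] neither has a tie in direction $i$, or in any direction in which $f$ has none.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} via Lemma \ref{key}]
We may assume $k=0$, because $P\times Q_k$ is itself a convex subset of $Q_{n+k}$, of size $2^k|P|$.

Let $D$ be the downset generated by $P$. By convexity, $D\setminus P$ is also a downset. So the function $f$ equal to $-(n+1)$ on $D\setminus P$, to $0$ on $P$, and to $n+1$ outside $D$ is increasing.

Apply Lemma \ref{key} to $f$ in direction $1$, then to both resulting functions in direction $2$, and so on. We end with a list of $2^n$ increasing functions $g$, each having no ties and satisfying $f\le g\le f+n$.

Put $m=\lfloor n/2\rfloor$. If $g(x)=m$, then $|f(x)|\le n$, so $x\in P$. Thus each $g^{-1}(m)$ is an antichain in $P$. By (a) and Pascal's rule,
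$$2^n w(P)\ge\sum_g|g^{-1}(m)|=\sum_{j=0}^n\binom nj|f^{-1}(m-j)|=\binom nm|P|,$$
since $f$ takes no value in $[-n,n]$ other than $0$. As $\binom nm=w(Q_n)$, this is the required bound.
\end{proof}

\section{Proof of Key Lemma}

\begin{proof}[Proof of Lemma \ref{key}]
The edges in direction $i$ partition $Q_n$. On such an edge, where $f$ takes the values $a\le b$, define $f_0$ and $f_1$ by
$$\begin{array}{c|cc}
 & \text{lower end} & \text{upper end}\\ \hline
f & a & b\\
f_0 & a & \max(a+1,b)\\
f_1 & \min(a+1,b) & b+1
\end{array}$$
The four new values are $a,\,b,\,a+1,\,b+1$ in some order, which gives (a). Both $f_0$ and $f_1$ increase strictly along this edge, and both lie between $f$ and $f+1$ because $a\le b$.

Now take an edge $x<y$ in a direction $j\ne i$. The edges in direction $i$ through $x$ and through $y$ are opposite sides of a square. If $f$ takes the values $(a,b)$ and $(a',b')$ on them, then $a\le a'$ and $b\le b'$, and both inequalities are strict if $f$ has no ties in direction $j$. For $t=0,1$, the numbers $f_t(x)$ and $f_t(y)$ are the same entry of the table, evaluated at $(a,b)$ and at $(a',b')$. Every entry is nondecreasing in $a$ and $b$, and increases strictly when both of them do. Hence $f_t(x)\le f_t(y)$, strictly if $f$ has no ties in direction $j$. So $f_0$ and $f_1$ are increasing and satisfy (b).
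\end{proof}

\section{Acknowledgements}

The plan of treating one coordinate at a time and averaging over two outcomes comes from \cite{Wil}, and the table above was found by looking for a numerical form of the exchange of antichains performed there. No result of that paper is used. Replacing two numbers by their minimum and maximum is the familiar two-point rearrangement, also called compression or polarization. The last paragraph of Section 3 is a version of the classical fact that sorting an array in one direction keeps it sorted in the others; see \cite{GKa}.

\end{document}
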